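\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Alg}{\mathfrak A}
\newcommand{\HS}{\mathscr H}
\newcommand{\Reg}{\mathcal O}
\newcommand{\DC}{\mathscr C}
\newcommand{\BB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\mathrm d}
\newcommand{\rapid}{O(|t|^{-\infty})}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{The Strengthened Reeh-Schlieder Property\\ Excludes Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
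\maketitle

\begin{abstract}
In local relativistic quantum field theory, every vector can be approximated by applying operators from a fixed bounded region to the vacuum. Duell constructed scattering states without mass gaps under the assumption that, for single-particle vectors, an error $\beta$ can be reached with operators whose norm is at most a power of $1/\beta$. We prove that this assumption rules out interaction: the incoming and outgoing states of such particles coincide, for every particle number and every mass $m\geq0$. No temperateness condition and no Lorentz covariance is needed. On the other hand, norms of order $\exp(c(\log1/\beta)^{2+\epsilon})$ suffice for a dense set of single-particle vectors whenever the mass shell is isolated. A generalized free field shows that the exponent $2$ cannot be lowered.
\end{abstract}

\section{Introduction}

A neutral atom in quantum electrodynamics has a sharp mass, but this mass lies inside the continuous spectrum produced by the photons. The Haag-Ruelle construction of scattering states \cite{Ha58,Ru62,Hep65} requires an isolated mass shell and does not apply to such embedded particles. For massless particles, Buchholz overcame the difficulty by means of Huygens' principle \cite{Bu77}. For massive ones, the extensions in \cite{Hrb71,Dy05,Hdg14} impose a regularity condition on the spectral measure near the mass shell. A recent account is given in \cite{HPR26}.

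Duell \cite{Du17} proposed to replace this condition by a quantitative form of the Reeh-Schlieder property \cite{RS61}. A vector $\Psi$ has \emph{finite Reeh-Schlieder degree} if there are a bounded region $\Reg$, an exponent $\gamma>0$ and operators $A_\beta\in\Alg(\Reg)$ such that
\begin{equation}\label{RS}\tag{RS}
 \|A_\beta\Om-\Psi\|\leq\beta,\qquad \|A_\beta\|\leq\beta^{-\gamma}
\end{equation}
for all small $\beta>0$. He proved that single-particle vectors of finite degree can be combined into incoming and outgoing scattering states, whatever the spectrum near their mass. Free fields satisfy \eqref{RS}. Whether any interacting theory does was left as the main open problem of \cite{Du17}, where questions of this kind are traced back to Haag and Swieca \cite{HS65}.

We answer this question in the negative. \emph{The incoming and outgoing scattering states built from single-particle vectors of finite degree are equal} (Theorem~\ref{thm:main}). The $S$-matrix constructed in \cite{Du17} is therefore always the identity. In a massive theory, a particle of finite degree also has trivial two-body collisions with every other particle (Theorem~\ref{thm:other}). Thus, in a Poincar\'e covariant theory of one interacting particle, the norm needed to prepare any single-particle vector from a bounded region exceeds every power of the inverse error.

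The condition fails only narrowly. Vectors of finite degree are dense in the Hilbert space of every theory. If the mass shell is isolated, a dense set of single-particle vectors can be approximated with $\log\|A_\beta\|\leq c(\log1/\beta)^{2+\epsilon}$ (Theorem~\ref{thm:upper}).

Our main result belongs to the family of Jost-Schroer theorems \cite{FJ60,Jo61,Po69}, which say that a Wightman field creating only single-particle vectors from the vacuum is free. The closest earlier result is due to Borchers, Buchholz and Schroer \cite{BBS01} and was strengthened by Mund \cite{Mu12}. In massive theories in more than two dimensions, they show that scattering is trivial if a wedge-localized operator creating a single-particle vector is \emph{temperate}. This means that the operator and its adjoint are polynomially bounded under translations on invariant dense domains. We take from \cite{BBS01} the idea of evaluating a Klein-Gordon field at large times, where it is far from the other particles. However, \eqref{RS} provides no limiting operator and no domain, and the necessary bounds have to be derived. Lower bounds on Reeh-Schlieder approximants in terms of the modular operator are discussed in \cite{BA26}. They do not involve particles or interaction.

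The argument runs as follows. Suppose that $A_\beta$ converged to a local operator $G$. Then $(\Box+m^2)G(x)$ would annihilate the vacuum and hence vanish. A solution of the Klein-Gordon equation defines the same creation operator at early and at late times, so there could be no scattering. The obstacle is that $A_\beta$ need not converge in any usual sense. Even $A_\beta^*\Om$ may diverge.

We first show that this divergence is confined to high energies. If $X$ is localized in a slab of half-width $R$, then
\begin{equation}\label{intro}
 \|e^{-\eta H}X^*\Om\|\leq\|X\Om\|^{1-\theta}\|X\|^{\theta},\qquad\theta=\frac{3R}{2\eta}\leq1.
\end{equation}
For large $\eta$, the small factor beats any power-law growth of the norm. Consequently $e^{-\eta H}A_\beta(x)^*C\Om$ converges for each local operator $C$. Two bounded regions at equal times always fit into a thin slab, however far apart they are, so the convergence is uniform in space. The limit solves the Klein-Gordon equation with bounded Cauchy data and therefore grows at most polynomially in time. This bound takes the place of temperateness.

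At a late time $t$, the estimate \eqref{intro} gives convergence only for $\eta$ of order $t$. Used directly, it would produce errors that grow exponentially in $t$. We avoid them by analytic continuation. We translate the other particles far away, where large $\eta$ causes no loss, and obtain an exact identity there. This identity is then continued back to the original configuration.

Section~\ref{sec:frame} fixes the framework and recalls the results of \cite{Du17} that we use. Inequality \eqref{intro} is proved in Section~\ref{sec:adj}, the Klein-Gordon field is constructed in Section~\ref{sec:field}, and the analytic continuation is carried out in Section~\ref{sec:comm}. These results are combined in Section~\ref{sec:triv} to prove triviality of scattering. Section~\ref{sec:rates} establishes the approximation rates that remain available in interacting theories. The Appendix contains a lower bound for generalized free fields, which settles a second question raised in \cite{Du17}.

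\section{Framework and assumptions}\label{sec:frame}

We consider a net $\Reg\mapsto\Alg(\Reg)$ of von Neumann algebras on a Hilbert space $\HS$, indexed by the bounded open subsets of Minkowski space $\R^4$. As in \cite{Du17}, we assume:
\begin{itemize}
\item isotony, and commutativity at spacelike separation;
\item covariance under a strongly continuous unitary group $U(x)=e^{ix\cdot P}$, $P=(H,\vec P)$, with spectrum in the closed forward light cone $\bar V^+$;
\item a unique invariant unit vector $\Om$, up to a phase, which is cyclic for $\Alg(\Reg)$ whenever $\Reg\neq\emptyset$.
\end{itemize}
We write $A(x)=U(x)AU(x)^*$, and $E(\cdot)$ for the spectral measure of $P$. An operator is \emph{local} if it belongs to some $\Alg(\Reg)$. The double cones are $\DC_R=\{x:|x^0|+|\vec x|<R\}$. For $m\geq0$ we put $\omega_m(\vec p)=\sqrt{\vec p^2+m^2}$ and let $\HS_m$ be the spectral subspace of the mass shell $p^0=\omega_m(\vec p)$. Scalar products are antilinear in the first argument, and $\hat u(p)=\int u(x)e^{ip\cdot x}\dd^4x$. The letter $c$ denotes constants that may change from line to line, and $\rapid$ means decay faster than every power of $|t|$.

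By the spectrum condition, $U(z)$ is a contraction for $\Im z\in\bar V^+$. It is strongly continuous on this tube and holomorphic in its interior, and $U(i\eta,\vec 0)=e^{-\eta H}$. We often use the \emph{two-constants theorem} for a half-plane, a strip or a rectangle. Let $F$ be holomorphic in such a domain, continuous up to the boundary, and bounded by $M$. If $\|F\|\leq\varepsilon\leq M$ outside a part of the boundary whose harmonic measure at $z$ is at most $\theta\leq1$, then $\|F(z)\|\leq\varepsilon^{1-\theta}M^\theta$.

It is convenient to put $\beta=e^{-n}$ in \eqref{RS}.

\begin{Def}[Reeh-Schlieder sequence]
A \emph{Reeh-Schlieder sequence} for $\Psi$ is a sequence $A_n\in\Alg(\DC_R)$, $n\geq1$, with fixed $R$ and $\gamma>0$, such that
\[
 \|A_n\Om-\Psi\|\leq ce^{-n},\qquad\|A_n\|\leq ce^{\gamma n}.
\]
It is \emph{smooth} if each $x\mapsto A_n(x)$ is smooth in norm and, for each multi-index $\alpha$, the derivatives $\partial^\alpha A_n$ form such a sequence for $\partial^\alpha U(x)\Psi|_{x=0}$, with the same $R$ and $\gamma$.
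\end{Def}

A vector has finite degree exactly when it has a Reeh-Schlieder sequence. These vectors form a translation-invariant linear space. If $(A_n)$ is a sequence for $\Psi$ and $u\in C_c^\infty(\R^4)$, then $\int u(x)A_n(x)\dd^4x$ is a smooth sequence for $\hat u(P)\Psi$. We can choose $u$ with $\hat u>0$ everywhere: take $u_0*u_0$, with $u_0\neq0$ real and even, and multiply by a Gaussian.

A \emph{wave packet} is a function $\tilde f\in C_c^\infty(\R^3)$, with $\vec 0\notin\supp\tilde f$ if $m=0$. Its Klein-Gordon solution and its velocity support are
\[
 f(t,\vec x)=\int\frac{\dd^3p}{(2\pi)^3}\,e^{i\vec p\cdot\vec x-i\omega_m(\vec p)t}\tilde f(\vec p),\qquad
 \Gamma_{\tilde f}=\{\vec p/\omega_m(\vec p):\vec p\in\supp\tilde f\}.
\]
The norms $\|f(t,\cdot)\|_1$ grow at most polynomially. For each neighbourhood $\vec U$ of $\Gamma_{\tilde f}$ one has \cite[Corollary~7]{Du17}
\begin{equation}\label{tail}
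 \int_{\vec x\notin t\vec U}|f(t,\vec x)|\,\dd^3x=\rapid.
\end{equation}

We now recall Duell's construction. Let $\Psi_1,\dots,\Psi_\ell\in\HS_m$, and let $A_{k,\beta}$ satisfy \eqref{RS} for $\Psi_k$ with a common exponent $\gamma$. These families are taken uniformly differentiable, as in \cite[Remark~1]{Du17}. Given wave packets $\tilde f_k$, a function $\hat\chi\in C_c^\infty(\R^4\setminus\bar V^-)$ and $\mu>0$, set
\begin{equation}\label{Bt}
 \BB_{k,t}=\int\dd^3x\,f_k(t,\vec x)\int\dd^4y\,\chi(y)\,A_{k,\beta}\big((t,\vec x)+y\big),\qquad\beta=|t|^{-\mu},
\end{equation}
and $\psi_k=\hat\chi(P)\tilde f_k(\vec P)\Psi_k$.

\begin{Thm}[{\cite[Propositions 3, 5, Theorems 18, 21]{Du17}}]\label{thm:duell}
With this notation:
\begin{enumerate}[(i)]
\item For compact $\Delta$, the operator $\BB_{k,t}$ maps $E(\Delta)\HS$ into $E(\Delta+\supp\hat\chi)\HS$, and $\|\BB_{k,t}E(\Delta)\|\leq c_\Delta\|A_{k,\beta}\|$.
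\item $\|\BB_{k,t}\Om-\psi_k\|\leq c\|A_{k,\beta}\Om-\Psi_k\|$.
\item Suppose that the $\Gamma_{\tilde f_k}$ are pairwise disjoint and that $\mu$ is sufficiently small, depending on $\ell$ and $\gamma$. Then the limits
\[
 (\psi_1\times\dots\times\psi_\ell)^\pm=\lim_{t\to\pm\infty}\BB_{1,t}\cdots\BB_{\ell,t}\Om
\]
exist. For given $\psi_k$ they do not depend on $\mu$ or on the families $A_{k,\beta}$. For each sign, their scalar products are those of the symmetric Fock space.
\end{enumerate}
\end{Thm}

When the vectors of finite degree are dense in $\HS_m$, these limits define the wave operators $W^\pm$ and the scattering matrix $S=(W^+)^*W^-$ of \cite{Du17}.

\section{Adjoints of local operators at low energy}\label{sec:adj}

If $X$ is local and $X\Om=0$, then $X^*\Om=0$. The following lemma makes this implication quantitative. Its proof uses the orbit of a complex boost, but no representation of boosts is required. Related comparisons between the modular operator and the energy appear in \cite{BDL90,Lo24}. For a unit vector $\vec e\in\R^3$, define the slab
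\[
 \Sigma_R(\vec e)=\{x:|x^0|+|\vec e\cdot\vec x|<R\}.
\]

\begin{Lem}[slab estimate]\label{lem:slab}
Let $X\in\Alg(\Reg)$ with $\Reg\subset\Sigma_R(\vec e)$, and suppose $\theta:=3R/(2\eta)\in(0,1]$. Then
\[
 \|e^{-\eta H}X^*\Om\|\leq\|X\Om\|^{1-\theta}\|X\|^\theta.
\]
\end{Lem}

\begin{proof}
On the strip $0\leq\Im\zeta\leq\pi$ put
\[
 z(\zeta)=2\eta\,(\sinh\zeta,\ \vec e\cosh\zeta),\qquad F(\zeta)=\langle X^*\Om,U(z(\zeta))X^*\Om\rangle.
\]
For $\zeta=u+iv$ we have $\Im z=2\eta\sin v\,(\cosh u,\vec e\sinh u)\in\bar V^+$. Hence $F$ is continuous on the strip, holomorphic inside, and bounded by $\|X\|^2$. At the centre, $F(i\pi/2)=\|e^{-\eta H}X^*\Om\|^2$.

On the two boundary lines $z$ is real, and $|\vec e\cdot\vec z|-|z^0|=2\eta e^{-|u|}$. If $|u|\leq u_0:=\log(\eta/R)$, this quantity is at least $2R$. The slab is then spacelike to its translate by $z$, and locality gives
\[
 |F(\zeta)|=|\langle\Om,XX^*(z)\Om\rangle|=|\langle\Om,X^*(z)X\Om\rangle|\leq\|X\Om\|^2.
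\]
The harmonic measure at $i\pi/2$ has density $(2\pi\cosh u)^{-1}$ on each boundary line. The part of the boundary with $|u|>u_0$ therefore has measure at most $\frac4\pi e^{-u_0}\leq\theta$. The two-constants theorem gives the claim.
\end{proof}

\section{The Klein-Gordon field of a Reeh-Schlieder sequence}\label{sec:field}

In this section and the next, $(A_n)$ is a smooth Reeh-Schlieder sequence for a vector $\Psi\in\HS_m$, and $C$ is a fixed local operator. We enlarge $R$ so that also $C\in\Alg(\DC_R)$, and put
\[
 D_n=A_{n+1}-A_n,\qquad\eta(s)=3(1+\gamma)(R+s),\qquad\eta_0=\eta(0).
\]
Then $\|D_n\Om\|\leq ce^{-n}$ and $\|D_n\|\leq ce^{\gamma n}$. We will use twice that
\begin{equation}\label{half}
 (e^{-n})^{1-\theta}(e^{\gamma n})^\theta\leq e^{-n/2}\qquad\text{for }0\leq\theta\leq\frac1{2+2\gamma}.
\end{equation}

\begin{Prop}[limiting field]\label{prop:field}
There is a smooth function $w:\R^4\to\HS$ such that, for every multi-index $\alpha$:
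\begin{enumerate}[(i)]
\item $(\Box+m^2)w=0$;
\item $\|\partial^\alpha w(x)\|\leq c_\alpha(1+|x^0|)^3$;
\item if $\eta\geq\eta(|x^0|)$, then
$\ \lim_n e^{-\eta H}(\partial^\alpha A_n)(x)^*C\Om=e^{-(\eta-\eta_0)H}\partial^\alpha w(x)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $|x^0|\leq s$ and $\eta\geq\eta(s)$, and choose a unit vector $\vec e$ orthogonal to $\vec x$. The operator $X=C^*D_n(x)$ is localized in $\Sigma_{R+s}(\vec e)$. It satisfies $\|X\Om\|\leq ce^{-n}$ and $\|X\|\leq ce^{\gamma n}$. Lemma~\ref{lem:slab} and \eqref{half} give
\begin{equation}\label{incr}
 \|e^{-\eta H}D_n(x)^*C\Om\|\leq ce^{-n/2},
\end{equation}
with $c$ independent of $x$. The same holds for each derivative of $D_n$. Thus $e^{-\eta H}A_n(x)^*C\Om$ converges with all its derivatives, uniformly on $|x^0|\leq s$. We call the limit $w_\eta$.

Since $\Psi\in\HS_m$, we have $(\Box+m^2)U(x)\Psi=0$. Hence $J_n=(\Box+m^2)A_n$ satisfies $\|J_n\Om\|\leq ce^{-n}$ and $\|J_n\|\leq ce^{\gamma n}$. Estimate \eqref{incr} therefore holds with $J_n$ in place of $D_n$, and so $(\Box+m^2)w_\eta=0$ for $|x^0|<s$.

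Taking $s=0$, we obtain the Cauchy data
\[
 \lim_n e^{-\eta_0H}(\partial_0^jA_n)(0,\vec x)^*C\Om,\qquad j=0,1.
\]
They are bounded on $\R^3$, together with all their derivatives. Let $w$ be the solution of the Klein-Gordon equation with these data. It is obtained by convolution with the propagator, which has compact spatial support at each time. The solutions $e^{-(\eta-\eta_0)H}w$ and $w_\eta$ have the same Cauchy data, so they agree on $|x^0|\leq s$. This proves (i) and (iii).

For (ii), note that $w$ near $(t,\vec x)$ depends only on the data within distance $|t|+1$ of $\vec x$. After a smooth cutoff outside this ball, each Sobolev norm of the data is at most $c(1+|t|)^{3/2}$. The evolution up to time $t$ increases these norms by at most a factor $c(1+|t|)$. Sobolev's inequality now gives (ii).
\end{proof}

The same construction applied to the sequence $(\partial_0A_n)$ yields $\partial_0w$, with the same $\eta_0$.

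\section{Commutation with distant operators}\label{sec:comm}

The vector $w(x)$ involves the fixed damping factor $e^{-\eta_0H}$. For large $|x^0|$, however, it is linked to the operators $A_n(x)$ only under much stronger damping. We show that it nevertheless reflects their locality, with bounds independent of $x$.

Set $K=2+2\gamma$, $\rho=\eta_0+3$ and $L=R+(K+1)\rho+1$, and consider the rectangle
\[
 Q=\{\tau\in\mathbb C:|\Re\tau|\leq\rho,\ 0\leq\Im\tau\leq\rho\}.
\]
We call a bounded open region $\Reg$ \emph{removable from} $x$ if there is a continuous path $\vec y:[0,\infty)\to\R^3$, with $\vec y(0)=\vec 0$ and $|\vec y(s)|\to\infty$, such that $\Reg+(0,\vec y(s))$ is spacelike to $x+\DC_L$ for all $s$.

\begin{Lem}[commutation lemma]\label{lem:comm}
Let $\Reg$ be removable from $x$ and let $X\in\Alg(\Reg)$. Then the functions $\tau\mapsto\langle C\Om,A_n(x)e^{i\tau H}X\Om\rangle$ converge uniformly on $Q$. Their limit $F$ is continuous on $Q$ and holomorphic inside. It satisfies $|F|\leq c\|X\|$, with $c$ independent of $x$, $\Reg$ and $X$. Moreover, for $\tau\in Q$,
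\begin{align}
 F(\tau)&=\langle C\Om,X(\tau,\vec 0)\,U(x)\Psi\rangle&&\text{if }\tau\in\R,\label{Freal}\\
 F(\tau)&=\langle w(x),e^{(i\tau+\eta_0)H}X\Om\rangle&&\text{if }\Im\tau>\eta_0.\label{Fupper}
\end{align}
\end{Lem}

\begin{proof}
Let $Z$ be the interior of the set of $y\in\R^4$ for which $\Reg+y$ is spacelike to $x+\DC_R$. It contains $(0,\vec y(s))+\DC_{L-R}$ for every $s$. Since $\Reg$ is bounded, it also contains $\{y:|\vec y|>|y^0|+b\}$ for some $b$. Define
\[
 T=\{y+iv:\ v\in\bar V^+,\ y+\lambda v\in Z\text{ for all }\lambda\in[-K,K]\}.
\]
Let $T^\circ$ be the subset on which $v$ lies in the open cone $V^+$. It is open in $\mathbb C^4$. By the choice of $L$, we have $(\tau,\vec y(s))\in T$ for all $\tau\in Q$ and all $s$.

For $y+iv\in T$, consider the function $\lambda\mapsto D_n(x)U(y+\lambda v)X\Om$ on the upper half-plane. It is bounded by $ce^{\gamma n}\|X\|$. On $[-K,K]$ it equals $X(y+\lambda v)D_n(x)\Om$, by locality, so there it is bounded by $ce^{-n}\|X\|$. The rest of the real line has harmonic measure $\frac2\pi\arctan(1/K)\leq1/K$ at $\lambda=i$. The two-constants theorem and \eqref{half} give
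\[
 \|D_n(x)U(z)X\Om\|\leq ce^{-n/2}\|X\|,\qquad z\in T.
\]
Hence $F_n(z)=\langle C\Om,A_n(x)U(z)X\Om\rangle$ converges uniformly on $T$. The limit $F_\infty$ is bounded by $c\|X\|$ and is holomorphic on $T^\circ$. Its restriction $F(\tau)=F_\infty(\tau,\vec 0)$ has the stated regularity. For real $\tau$ the operators $A_n(x)$ and $X(\tau,\vec 0)$ commute, which gives \eqref{Freal}.

To prove \eqref{Fupper}, consider
\[
 F^\sharp(z)=\langle w(x),U(z-i(\eta_0,\vec 0))X\Om\rangle,
\]
which is holomorphic on the tube $T^\sharp=\{z:\Im z\in(\eta_0,\vec 0)+V^+\}$. Let $\eta_1=\eta(|x^0|)$. If $\Im z\in(\eta_1,\vec 0)+V^+$, then Proposition~\ref{prop:field}(iii) gives
\[
 F_n(z)=\langle e^{-\eta_1H}A_n(x)^*C\Om,\,U(z-i(\eta_1,\vec 0))X\Om\rangle\longrightarrow F^\sharp(z).
\]
Thus $F_\infty=F^\sharp$ at all points of $T^\circ$ with such an imaginary part.

Now let $\tau\in Q$ with $\Im\tau>\eta_0$. Starting from $(\tau,\vec 0)$, follow the path $(\tau,\vec y(s))$ for $0\leq s\leq s_1$. Then keep the spatial part fixed and increase $\Im\tau$ to $\eta_1+\rho$. The first part of this path lies in $T^\circ\cap T^\sharp$. So does the second if $s_1$ is large, because $Z$ contains $\{y:|\vec y|>|y^0|+b\}$. Near the endpoint we have $F_\infty=F^\sharp$. By the identity theorem, this equality holds on the whole connected component of $T^\circ\cap T^\sharp$ containing the path, and in particular at $(\tau,\vec 0)$.
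\end{proof}

\section{Coincidence of incoming and outgoing states}\label{sec:triv}

We need only the following properties of the operators that create the other particles.

\begin{Def}[asymptotic family]
Let $\Gamma\subset\R^3$ be compact. Bounded operators $B_t$, defined for large $|t|$, form an \emph{asymptotic family with velocity set} $\Gamma$ if:
\begin{enumerate}[(a)]
\item $\|B_t\|$ grows at most polynomially in $|t|$;
\item there is a compact $\Delta_0$ such that $B_tE(\Delta)\HS\subset E(\Delta+\Delta_0)\HS$ for all $t$ and all compact $\Delta$;
\item for each $\delta>0$ there are operators $X_t$, localized in $\Reg_t=t(\{1\}\times\Gamma)+\DC_{\delta|t|}$, with $\|B_t-X_t\|=\rapid$.
\end{enumerate}
\end{Def}

The operators \eqref{Bt} form such a family with velocity set $\Gamma_{\tilde f_k}$. To verify (c), restrict the integrations to $\operatorname{dist}(\vec x/t,\Gamma_{\tilde f_k})<\delta/3$ and $y\in\DC_{\delta|t|/3}$, and use \eqref{tail} and the rapid decay of $\chi$. The same applies to ordinary Haag-Ruelle operators, in which $A_{k,\beta}$ is a fixed local operator. Products of asymptotic families are asymptotic families, with the union of the velocity sets. If two families have disjoint velocity sets, their commutator is $\rapid$.

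\begin{Prop}[adding a particle of finite degree]\label{prop:key}
Let $\Psi\in\HS_m$ have finite degree, let $\tilde f$ be a wave packet, and put $\psi=\tilde f(\vec P)\Psi$. For each local operator $C$ there are $\xi\in\HS$ and $\eta_0>0$ with the following property. If $(B_t)$ is an asymptotic family and $\Gamma_{\tilde f}$ lies in the unbounded component of the complement of its velocity set $\Gamma$, then
\begin{equation}\label{key}
 \langle C\Om,B_t\psi\rangle=\langle\xi,e^{\eta_0H}B_t\Om\rangle+\rapid
\end{equation}
both for $t\to+\infty$ and for $t\to-\infty$.
\end{Prop}

The important point is that the same vector $\xi$ serves for both signs of $t$. The right-hand side is defined because $B_t\Om$ has bounded energy.

\begin{proof}
Replacing $\Psi$ by $\hat u(P)\Psi$ with $\hat u>0$, and dividing $\tilde f$ by $\hat u(\omega_m(\vec p),\vec p)$, changes neither $\psi$ nor $\Gamma_{\tilde f}$. We may therefore assume that $\Psi$ has a smooth sequence $(A_n)$. Let $w$, $\eta_0$, $L$ and $Q$ be as above. Let $g$ be the Klein-Gordon solution with wave packet $\tilde f/(2i\omega_m)$. For every $t$, the spectral calculus gives
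\begin{equation}\label{psi}
 \psi=\int_{x^0=t}\big(g(x)\,\partial_0U(x)\Psi-\partial_0g(x)\,U(x)\Psi\big)\,\dd^3x.
\end{equation}
We define
\begin{equation}\label{xi}
 \xi=\int_{x^0=t}\big(\overline{g(x)}\,\partial_0w(x)-\overline{\partial_0g(x)}\,w(x)\big)\,\dd^3x.
\end{equation}
This vector is independent of $t$, by Green's formula and Proposition~\ref{prop:field}(i),(ii).

As $\delta\downarrow0$, the unbounded components of the open sets $\{\vec v:\operatorname{dist}(\vec v,\Gamma)>3\delta\}$ increase and exhaust the unbounded component of $\R^3\setminus\Gamma$. Fix $\delta$ so that one of them, denoted by $\vec U$, contains $\Gamma_{\tilde f}$. Choose $X_t$ and $\Reg_t$ as in (c).

If $2\delta|t|\geq L$, then $\Reg_t$ is removable from every point $x=t(1,\vec v)$ with $\vec v\in\vec U$. Indeed, join $\vec v$ to infinity by a path $\vec v(s)$ in $\vec U$ and put $\vec y(s)=t(\vec v-\vec v(s))$. Then $\Reg_t+(0,\vec y(s))-x$ is a union of double cones of radius $\delta|t|$. Their centres lie at time zero, at distance greater than $3\delta|t|$ from the origin, so these double cones are spacelike to $\DC_L$.

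Apply Lemma~\ref{lem:comm} with $X=X_t$ to the sequences $(A_n)$ and $(\partial_0A_n)$. Denote the resulting functions by $F^0_{x}$ and $F^1_{x}$, and set
\[
 G_t(\tau)=\int_{x^0=t,\ \vec x\in t\vec U}\big(g(x)F^1_x(\tau)-\partial_0g(x)F^0_x(\tau)\big)\,\dd^3x,\qquad\tau\in Q.
\]
This function is continuous on $Q$, holomorphic inside, and bounded by a power of $|t|$. We compare it with
\[
 I_t(\tau)=\langle C\Om,e^{i\tau H}B_te^{-i\tau H}\psi\rangle,\qquad
 I_t^\sharp(\tau)=\langle\xi,e^{(i\tau+\eta_0)H}B_t\Om\rangle.
\]
By (a) and (b), these two functions are entire, and on every fixed compact set they are bounded by a power of $|t|$.

Insert \eqref{Freal} or \eqref{Fupper} into the definition of $G_t$. By \eqref{tail} and Proposition~\ref{prop:field}(ii), extending the integral to all $\vec x$ causes an error $\rapid$. So does replacing $X_t$ by $B_t$. Using \eqref{psi} and \eqref{xi} we obtain, uniformly in $\tau$,
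\begin{align}
 G_t-I_t&=\rapid&&\text{on }Q\cap\R,\label{c1}\\
 G_t-I_t^\sharp&=\rapid&&\text{on }Q\cap\{\Im\tau>\eta_0\}.\label{c2}
\end{align}
Let $D$ be the closed disc of radius $1/2$ around $i(\eta_0+2)$. It lies in the interior of $Q$. By \eqref{c1} and the two-constants theorem, $G_t-I_t=\rapid$ on $D$. Together with \eqref{c2}, this gives $I_t-I_t^\sharp=\rapid$ on $D$. Finally, apply Hadamard's three-circles theorem to this entire function, with centre $i(\eta_0+2)$ and radii $1/2$, $\eta_0+2$ and $\eta_0+3$. It yields $I_t(0)-I_t^\sharp(0)=\rapid$, which is \eqref{key}.
\end{proof}

\begin{Thm}[triviality of scattering]\label{thm:main}
Let $m\geq0$, and let $\Psi_1,\dots,\Psi_\ell\in\HS_m$ have finite Reeh-Schlieder degree. Then the scattering states of Theorem~\ref{thm:duell} satisfy
\[
 (\psi_1\times\dots\times\psi_\ell)^+=(\psi_1\times\dots\times\psi_\ell)^-.
\]
In particular, if the vectors of finite degree are dense in $\HS_m$, then $W^+=W^-$ and $S=1$.
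\end{Thm}

\begin{proof}
We use induction on $\ell$. The case $\ell=1$ is Theorem~\ref{thm:duell}(ii). The states are linear in each $\tilde f_k$, so by a partition of unity we may assume that the $\Gamma_{\tilde f_k}$ lie in pairwise disjoint closed balls. Then $\Gamma_{\tilde f_1}$ lies in the unbounded component of the complement of $\Gamma=\bigcup_{k\geq2}\Gamma_{\tilde f_k}$.

Choose $p>\max\{1,(\ell-1)\gamma\}$ and replace $A_{1,\beta}$ by $A_{1,\beta^p}$. The new family satisfies \eqref{RS} for $\Psi_1$ with exponent $p\gamma$. By Theorem~\ref{thm:duell}(iii), the scattering states are unchanged if $\mu$ is taken small enough.

Put $B_t=\BB_{2,t}\cdots\BB_{\ell,t}$. This is an asymptotic family with velocity set $\Gamma$, and $\|[\BB_{1,t},B_t]\|=\rapid$. The vector $\BB_{1,t}\Om-\psi_1$ lies in $E(\supp\hat\chi)\HS$, so Theorem~\ref{thm:duell}(i),(ii) give
\[
 \|B_t(\BB_{1,t}\Om-\psi_1)\|\leq c\,|t|^{(\ell-1)\gamma\mu}\,|t|^{-p\mu}\longrightarrow0.
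\]
It follows that
\[
 (\psi_1\times\dots\times\psi_\ell)^\pm=\lim_{t\to\pm\infty}B_t\psi_1.
\]
By the induction hypothesis, $B_t\Om$ converges to the same vector $\Phi$ for both signs of $t$. All these vectors lie in one subspace of bounded energy.

The vector $\psi_1$ has the form $\tilde f(\vec P)\Psi_1$, with the wave packet $\tilde f(\vec p)=\hat\chi(\omega_m(\vec p),\vec p)\tilde f_1(\vec p)$. Proposition~\ref{prop:key} therefore gives, for every local $C$,
\[
 \langle C\Om,(\psi_1\times\dots\times\psi_\ell)^\pm\rangle=\langle\xi,e^{\eta_0H}\Phi\rangle.
\]
The right-hand side does not depend on the sign, and the vectors $C\Om$ are dense.
\end{proof}

\begin{Cor}\label{cor:alt}
Suppose that the net is Poincar\'e covariant, and that the representation on $\HS_m$ is irreducible for some $m>0$. Then either no nonzero vector of $\HS_m$ has finite degree, or the wave operators of \cite{Du17} exist and $S=1$.
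\end{Cor}

\begin{proof}
The vectors of finite degree in $\HS_m$ form a Poincar\'e invariant subspace. It is therefore zero or dense.
\end{proof}

In a massive theory, the collision partner need not have finite degree.

\begin{Thm}[collisions with arbitrary particles]\label{thm:other}
Suppose that the vacuum is isolated in the spectrum, and that $m,m'>0$ are isolated eigenvalues of the mass operator. Let $\Psi\in\HS_m$ have finite degree. Then the Haag-Ruelle two-particle states satisfy
\[
 (\psi\times\varphi)^+=(\psi\times\varphi)^-
\]
for every $\varphi\in\HS_{m'}$ and every $\psi$ in the closed linear span of the translates of $\Psi$.
\end{Thm}

\begin{proof}
First let $\psi=\tilde f(\vec P)\Psi$ and $\varphi=B_t\Om$, where $B_t$ is an ordinary Haag-Ruelle operator, so that $\varphi$ is independent of $t$. Suppose that the two velocity supports lie in disjoint closed balls. Then $(\psi\times\varphi)^\pm=\lim_{t\to\pm\infty}B_t\psi$. This is the standard asymptotic relation \cite[(3.9)]{BBS01}, which follows from Haag-Ruelle theory and the bound $\sup_t\|B_tE(\Delta)\|<\infty$ of \cite{Bu90}. By \eqref{key}, both limits have the scalar product $\langle\xi,e^{\eta_0H}\varphi\rangle$ with $C\Om$, so they agree.

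By clustering, $\vec P$ has no eigenvectors orthogonal to $\Om$. The tensors $\psi\otimes\varphi$ just considered are therefore total among those in the statement. The claim follows from the boundedness of the wave operators.
\end{proof}

These theorems also give a Jost-Schroer theorem for bounded regions in which temperateness is replaced by a single moment condition in the vacuum.

\begin{Cor}[local polarization-free generators]\label{cor:pfg}
Let $G$ be a closed operator affiliated with $\Alg(\Reg)$, where $\Reg$ is bounded. Suppose that $\Om$ is in the domain of $|G|^{1+\epsilon}$ for some $\epsilon>0$, and that $G\Om\in\HS_m$. Then Theorems~\ref{thm:main} and~\ref{thm:other} apply to $\Psi=G\Om$.
\end{Cor}

\begin{proof}
We truncate $G$, much as in the concluding section of \cite{Du17}. The operators $A_n=G\,1_{[0,e^{n/\epsilon}]}(|G|)$ belong to $\Alg(\Reg)$. They satisfy $\|A_n\|\leq e^{n/\epsilon}$ and $\|A_n\Om-G\Om\|\leq e^{-n}\||G|^{1+\epsilon}\Om\|$.
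\end{proof}

\begin{Rem}[other dimensions]\label{rem:dim}
Theorem~\ref{thm:other} holds in every space-time dimension $d\geq2$. For $d\geq3$ only the power in Proposition~\ref{prop:field}(ii) changes. For $d=2$ there is no $\vec e$ orthogonal to $\vec x$, and \eqref{incr} is obtained as follows. Put $R'=R+s$ and $k=3(1+\gamma)$. The operator $X=C^*D_n(x)$ is localized in two double cones of radius $R'$, centred at $0$ and $(0,\vec x)$.

If $|\vec x|\geq(2k^2+2)R'$, take $\eta=kR'$ in the proof of Lemma~\ref{lem:slab}. For $|u|\leq\log k$ we have $|\vec z|-|z^0|\geq2R'$ and $|\vec z|+|z^0|\leq|\vec x|-2R'$. The localization region is then spacelike to its translate by $z$, and that proof goes through. For smaller $|\vec x|$, apply Lemma~\ref{lem:slab} with half-width $(2k^2+3)R'$. Thus \eqref{incr} holds after multiplying $\eta(s)$ by $2k^2+3$. The remaining arguments are unchanged, using either unbounded component of the complement of a velocity interval.

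For example, the weakly coupled $\phi^4_2$ model has an isolated, irreducible mass shell \cite{GJS74} and nontrivial two-particle scattering \cite{OS76,EEF76}. By Theorem~\ref{thm:other} and covariance, none of its nonzero single-particle vectors has finite degree.
\end{Rem}

\section{Approximation rates in the presence of interaction}\label{sec:rates}

We now show which rates can be achieved without any assumption on the interaction. The tool is the classical Carleman formula for the half-plane \cite{Ai93}.

\begin{Lem}[Carleman approximation]\label{lem:carl}
Let $r,\lambda>0$ and $\Im z>0$, and let $h(z)$ be the harmonic measure of $[-r,r]$ at $z$. There is $g_z\in L^1[-r,r]$, depending measurably on $z$, such that
\[
 \|g_z\|_1\leq e^\lambda,\qquad\sup_{E\geq0}\Big|\int_{-r}^rg_z(t)e^{itE}\dd t-e^{izE}\Big|\leq e^{-\lambda h(z)}.
\]
\end{Lem}

\begin{proof}
The function $\varphi(z)=\frac1{i\pi}\log\frac{z-r}{z+r}$ has real part $h(z)$. For $E\geq0$, the function $e^{izE+\lambda\varphi(z)}$ is bounded and holomorphic in the upper half-plane. With the Poisson kernel $\Pi_z$ we therefore have
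\[
 e^{izE}=\int_\R\Pi_z(t)\,e^{\lambda(\varphi(t)-\varphi(z))}\,e^{itE}\,\dd t.
\]
Let $g_z$ be the restriction of $\Pi_z\,e^{\lambda(\varphi-\varphi(z))}$ to $[-r,r]$. Both bounds follow because $\Re\varphi=1$ on $(-r,r)$ and $\Re\varphi=0$ on $\R\setminus[-r,r]$.
\end{proof}

\begin{Thm}[attainable rates]\label{thm:upper}
\begin{enumerate}[(i)]
\item If $C$ is local and $\eta>0$, then $e^{-\eta H}C\Om$ has finite degree. In particular, the vectors of finite degree are dense in $\HS$.
\item Let $m>0$ be an isolated eigenvalue of the mass operator, let $\Reg$ be a nonempty bounded open region, and let $\epsilon>0$. For a dense set of $\Psi\in\HS_m$ there are $A_\beta\in\Alg(\Reg)$ such that, for small $\beta$,
\[
 \|A_\beta\Om-\Psi\|\leq\beta,\qquad\log\|A_\beta\|\leq c\,(\log1/\beta)^{2+\epsilon}.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
For (i), apply Lemma~\ref{lem:carl} with $z=i\eta$, $r=1$ and $\lambda=n/h(z)$, and put $A_n=\int g_z(t)C(t,\vec 0)\dd t$.

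For (ii), put $s=2/(2+\epsilon)$. Choose a basis $e_1,\dots,e_4$ of vectors in $V^+$, so that $H_j=e_j\cdot P\geq0$. Choose $r>0$ and a nonempty open region $\Reg_1$ such that $\Reg_1+\sum_jt_je_j\subset\Reg$ whenever all $|t_j|\leq r$. Let $C\in\Alg(\Reg_1)$. Let $q$ be a compactly supported function of Gevrey class $1/s$ whose support meets the spectrum only in the mass shell. The vectors $\Psi=q(P)C\Om$ span a dense subspace of $\HS_m$, so it suffices to treat them.

By the Paley-Wiener theorem for Gevrey functions \cite{Ro93}, we can write
\[
 q(P)=\int k(y)\prod_{j=1}^4e^{iy_jH_j}\,\dd^4y,\qquad|k(y+iv)|\leq c\exp\big(c|v|-|y|^s/c\big),
\]
with $k$ entire. Shifting the contours gives, with $z_j=y_j+in$,
\[
 q(P)=\int k(z)\prod_{j=1}^4e^{iz_jH_j}\,\dd^4y.
\]
There are constants $c_1,c_2$ such that, for $n\geq1$,
\[
 \int|k(z)|\,\dd^4y\leq e^{c_1n},\qquad\int_{|y|>c_2n^{1/s}}|k(z)|\,\dd^4y\leq e^{-n}.
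\]
For $|y|\leq c_2n^{1/s}$, the harmonic measures satisfy
\[
 h(z_j)\geq\frac{2rn}{\pi\big((|y_j|+r)^2+n^2\big)}\geq c^{-1}n^{1-2/s}.
\]
We can therefore choose $\lambda=c_3n^{2/s}$ with $\lambda h(z_j)\geq(c_1+1)n$. With the functions $g_{z_j}$ of Lemma~\ref{lem:carl}, define
\[
 A_n=\int_{|y|\leq c_2n^{1/s}}\dd^4y\;k(z)\int_{[-r,r]^4}\dd^4t\;\prod_jg_{z_j}(t_j)\;C\Big(\sum_jt_je_j\Big)\in\Alg(\Reg).
\]
In $A_n\Om$, each contraction $e^{iz_jH_j}$ has been replaced by an operator within $e^{-(c_1+1)n}$ of it in norm. Hence $\|A_n\Om-\Psi\|\leq ce^{-n}$. Also $\|A_n\|\leq e^{c_1n+4\lambda}\|C\|$, and $2/s=2+\epsilon$.
\end{proof}

\section{Conclusions and outlook}

Polynomial Reeh-Schlieder approximation is possible for a dense set of vectors in every theory. For vectors of sharp mass it is possible only if the particle does not scatter. Condition \eqref{RS} therefore cannot replace spectral regularity in the scattering theory of interacting embedded particles. We close with three questions that are not settled here.

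\begin{enumerate}[(a)]
\item We have not shown that scattering states of embedded massive particles exist without any additional hypothesis. Our proof needs both a fixed bounded localization region and polynomial norm growth. It does not apply to the weaker variants of \eqref{RS} suggested in \cite[Section~9]{Du17}, which allow growing regions, wedges or faster growth.
\item For an interacting particle with an isolated, irreducible mass shell, we have excluded $\log\|A_\beta\|=O(\log1/\beta)$. We have attained $O((\log1/\beta)^{2+\epsilon})$ on a dense set. We expect the exponent $2$ to be the correct one. The corresponding lower bound is proved below only for generalized free fields.
\item Theorem~\ref{thm:main} concerns the scattering states. It would be interesting to know whether \eqref{RS} also forces a free field to split off from the net as a tensor factor. Mund \cite{Mu12} identifies the net with a free one under temperateness assumptions.
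\end{enumerate}

\appendix
\section{A lower bound in generalized free models}

Let $\varrho=\delta_m+\varrho_c$, where $\varrho_c$ is a polynomially bounded measure on $[0,\infty)$ without atoms. Assume that $\varrho_c$ dominates Lebesgue measure on $[m_1,\infty)$ for some $m_1>m$. The generalized free field $\phi$ with mass distribution $\varrho$ acts on the Fock space over $L^2(\dd^3p\,\dd\varrho(\mu))$, and
\[
 (\phi(f)\Om)(\vec p,\mu)=(2\omega_\mu(\vec p))^{-1/2}\hat f(\omega_\mu(\vec p),\vec p).
\]
The algebra $\Alg(\Reg)$ is generated by the operators $e^{i\phi(f)}$ with real $f\in C_c^\infty(\Reg)$.

This class contains the models with $\alpha=1$ in \cite[Appendix~C]{Du17}, for which the validity of \eqref{RS} was left open. It also contains models with an isolated mass shell, such as $m>0$ with $\varrho_c$ equal to Lebesgue measure on $[2m,\infty)$. The next proposition shows that \eqref{RS} fails in all of them, and that the exponent in Theorem~\ref{thm:upper}(ii) cannot be lowered below $2$.

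\begin{Prop}\label{prop:gff}
Let $\Psi\neq0$ be a one-particle vector of mass $m$, and let $\Reg$ be bounded. There is $c>0$ such that, for small $\beta$, every $A\in\Alg(\Reg)$ with $\|A\Om-\Psi\|\leq\beta$ satisfies $\log\|A\|\geq c\,(\log1/\beta)^2$.
\end{Prop}

\begin{proof}
Let $\Reg\subset\DC_R$. Choose $K=\{\vec p:k_1\leq|\vec p|\leq k_2\}$ with $k_1>0$ and $1_K(\vec P)\Psi\neq0$, and put $a=(m_1^2+k_2^2)^{1/2}$. For $f\in C_c^\infty(\Reg)$ and $\vec p\in K$, define
\[
 F(E)=\hat f(E,\vec p)\,\frac{\sin(E/a)}E,\qquad\varepsilon_\pm^2=\int_a^\infty|F(\pm E)|^2\dd E,\qquad M=\varepsilon_++\varepsilon_-.
\]
The function $F$ is square integrable on $\R$ and entire of exponential type at most $R'=R+1/a$. On such functions, restriction to $[-a,a]$ is a compact operator on $L^2$. By analyticity its norm is less than one. Hence $\|F\|_2\leq cM$, and the Paley-Wiener theorem gives $|F(z)|\leq cMe^{R'|\Im z|}$.

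Let $b\geq\sqrt a+1$ and $\lambda=(R'^2+3)b$. We apply Cauchy's formula in the strip $0\leq\Re\zeta\leq b$ to
\[
 G(\zeta)=\zeta\,F(a-\zeta^2)\,e^{\zeta^2-\lambda\zeta},
\]
which decays rapidly as $|\Im\zeta|\to\infty$. On the two boundary lines,
\begin{align*}
 \int_\R|G(is)|\,\dd s&=\int_a^\infty|F(E)|e^{a-E}\dd E\leq\varepsilon_+,\\
 \int_\R|G(b+is)|\,\dd s&\leq cMe^{b^2-\lambda b}\int_\R(b+|s|)e^{2R'b|s|-s^2}\dd s\leq cMe^{-b^2}.
\end{align*}
We evaluate at $\zeta=(a-\omega_m(\vec p))^{1/2}$. This point is at most $\sqrt a$ and is bounded away from zero, uniformly for $\vec p\in K$. The result is
\[
 |\hat f(\omega_m(\vec p),\vec p)|\leq ce^{\lambda\sqrt a}\,(\varepsilon_++e^{-b^2}M).
\]

Let $E_m$ be the projection onto mass $m$. Under the substitution $E=\omega_\mu(\vec p)$ we have $\dd\mu/\omega_\mu\geq\dd E/E$. It follows that
\[
 \int_K\varepsilon_+^2\,\dd^3p\leq c\|(1-E_m)\phi(f)\Om\|^2,\qquad\int_K\varepsilon_-^2\,\dd^3p\leq c\|\phi(\bar f)\Om\|^2.
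\]
Integrating over $K$, we obtain a constant $c_0$, independent of $f$ and $b$, such that
\begin{equation}\label{gff}
 \|1_K(\vec P)E_m\phi(f)\Om\|\leq e^{c_0b}\Big(\|(1-E_m)\phi(f)\Om\|+e^{-b^2}\big(\|\phi(f)\Om\|+\|\phi(\bar f)\Om\|\big)\Big).
\end{equation}

Let $P_1$ be the projection onto the one-particle space. If $A$ is a finite linear combination of the Weyl operators generating $\Alg(\Reg)$, then $P_1A\Om=\phi(f)\Om$ and $P_1A^*\Om=\phi(\bar f)\Om$ for some $f\in C_c^\infty(\Reg)$. These combinations are strong-$*$ dense in $\Alg(\Reg)$. Thus \eqref{gff} holds for all $A\in\Alg(\Reg)$, with $P_1A\Om$ and $P_1A^*\Om$ in place of $\phi(f)\Om$ and $\phi(\bar f)\Om$. If $\|A\Om-\Psi\|\leq\beta$, this gives
\[
 \|1_K(\vec P)\Psi\|-\beta\leq e^{c_0b}\big(\beta+2e^{-b^2}\|A\|\big).
\]
Taking $b=(2c_0)^{-1}\log(1/\beta)$, we find $\|A\|\geq c\,e^{b^2-c_0b}$ for small $\beta$.
\end{proof}

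\end{document}
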